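# Unions and Borel images of $R^{\mathcal N}$ sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bartoszyński and Judah characterized the classes $SR^{\mathcal M}$, $SR^{\mathcal N}$ and $R^{\mathcal M}$ by Borel images. They asked whether the fourth class $R^{\mathcal N}$, or at least $R^{\mathcal N}\cap\mathcal H$, is an ideal. We show that under CH neither is: the union of two sets in $R^{\mathcal N}\cap SR^{\mathcal M}$ need not even be strongly meager. More generally, we determine which patterns of subunions of countably many sets in $R^{\mathcal N}\cap\mathcal H$ can lie in $R^{\mathcal N}$. We also characterize $R^{\mathcal N}\cap\mathcal H$ by Borel images and show that the boundedness hypothesis is indispensable. Finally, we prove it consistent that every set of size $\mathsf{cov}(\mathcal N)$ is null-additive.

## 1. Introduction

Let $\mathcal M$ and $\mathcal N$ be the meager and null ideals on $2^\omega$, and let $\mu$ be the usual measure. Let $P$ be a Polish space and $\mathcal J\in\{\mathcal M,\mathcal N\}$. A *$\mathcal J$-set* is a Borel set $G\subseteq P\times2^\omega$ all of whose sections $G_x$ lie in $\mathcal J$. For $X\subseteq P$ we write:

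- $X\in R^{\mathcal J}$ if $\bigcup_{x\in X}G_x\ne2^\omega$ for every $\mathcal J$-set $G$;
- $X\in SR^{\mathcal J}$ if $\bigcup_{x\in X}G_x\in\mathcal J$ for every $\mathcal J$-set $G$;
- $X\in\mathcal H$ if every Borel image of $X$ in $\omega^\omega$ is $\le^*$-bounded.

These classes are preserved by Borel maps. The class $R^{\mathcal N}$ is also called $\mathsf{COV}(\mathcal N)$.

A subset $X$ of a locally compact Polish group $K$ is *strongly meager* if $X\cdot E\neq K$ for every Haar null set $E$. It is *null-additive* if $X\cdot E$ is null for every such $E$. For $K=2^\omega$ these classes are denoted $\mathcal{SM}$ and $\mathcal N^\star$. Every $R^{\mathcal N}$ set is strongly meager.

### Previous results

Bartoszyński and Judah [BJ, Theorems 2.3 and 3.7] proved that $X\in SR^{\mathcal M}$ (respectively $SR^{\mathcal N}$) if and only if $X\in\mathcal H$ and every Borel image of $X$ in $2^\omega$ is meager-additive (respectively null-additive). The $R^{\mathcal M}$ sets are those whose Borel images have Rothberger's property [BJ, Theorem 4.3], [PR]. These three classes are $\sigma$-ideals.

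Less was known about $R^{\mathcal N}$.

- Bartoszyński and Judah gave a combinatorial characterization for $X\in\mathcal H$, quoted as (F3) below. They asked whether $R^{\mathcal N}$ or $R^{\mathcal N}\cap\mathcal H$ is an ideal. They showed that $R^{\mathcal N}\cap\mathcal H$ is closed under *increasing* countable unions [BJ, proof of Theorem 5.9].
- Pawlikowski [P2] proved that Sierpiński sets are in $R^{\mathcal N}$.
- In Shelah's model of $\mathsf{cov}(\mathcal N)=\aleph_\omega$ [Sh], the class $R^{\mathcal N}$ is not a $\sigma$-ideal (see [BS]). That argument says nothing about finite unions.
- Bartoszyński and Shelah [BS] constructed under CH two strongly meager subsets of $2^\omega$ whose union is not strongly meager. Their theorem does not place the two sets in $R^{\mathcal N}$.
- Pawlikowski [P1] proved the consistency of $\mathfrak b<\mathsf{non}(\mathcal N^\star)$. See [CMR] for later separations involving $\mathsf{non}(\mathcal N^\star)$.

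### New results

Call $\Delta\subseteq\mathcal P(\omega)$ a *complex* if it contains all singletons, and a set belongs to $\Delta$ exactly when all its finite subsets do.

**Theorem A.** Assume CH. Let $K$ be $2^\omega$ or $\mathbb R$, and let $\Delta$ be a complex. There are sets $X_i\subseteq K$ for $i\in\omega$, and a null set $E\subseteq K$, such that the unions $X_I=\bigcup_{i\in I}X_i$ satisfy:

1. $X_I\in SR^{\mathcal M}$, and hence $X_I\in\mathcal H$, for every $I\subseteq\omega$;
2. $X_I\in R^{\mathcal N}$ if $I\in\Delta$;
3. $X_I+E=K$ if $I\notin\Delta$.

In particular, there are two sets in $R^{\mathcal N}\cap SR^{\mathcal M}$ whose union is not strongly meager. This strengthens the theorem of [BS]: all Borel images of the two sets are strongly meager and meager-additive.

The hypothesis on $\Delta$ is optimal. For any sets $X_i\in R^{\mathcal N}\cap\mathcal H$, the family $\{I:X_I\in R^{\mathcal N}\}$ is a complex, by the closure under increasing unions quoted above.

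In Carlson's model [Ca] all strongly meager sets are countable, so there $R^{\mathcal N}$ and $R^{\mathcal N}\cap\mathcal H$ both equal the ideal of countable sets. This settles both questions of [BJ].

**Corollary.** The statements "$R^{\mathcal N}$ is an ideal" and "$R^{\mathcal N}\cap\mathcal H$ is an ideal" are each independent of ZFC.

The next theorem, a short consequence of (F3), is the analogue for $R^{\mathcal N}$ of the two additive characterizations in [BJ]. Let $\mathbb S=\prod_{n\ge1}\mathrm{Sym}(n)$.

**Theorem B.** $X\in R^{\mathcal N}\cap\mathcal H$ if and only if $X\in\mathcal H$ and every Borel image of $X$ in $\mathbb S$ is strongly meager.

Without $\mathcal H$, even null-additivity of all Borel images is not enough.

**Theorem C.**

1. Under CH there is a set $X\notin R^{\mathcal N}$ all of whose Borel images in $2^\omega$ and in $\mathbb S$ are null-additive. It also satisfies the combinatorial condition in (F3).
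2. Let $\lambda>\aleph_1$ be regular with $\lambda^{\aleph_0}=\lambda$. Some ccc extension satisfies
$$\mathsf{cov}(\mathcal N)=\aleph_1<\mathsf{non}(\mathcal N^\star)=\mathsf{non}(\mathcal{SM})=\mathfrak c=\lambda .$$

The use of sets with nearly independent translates and of a density increment in Section 2 comes from [BS]. The new ingredients in Theorem A are the rank defined in Section 2 and the reduction, in Section 3, of an arbitrary $\mathcal N$-set to one finite level at a time. Together they also give a short proof of the theorem of [BS].

### Quoted facts

The following are stated in the sources for $P=2^\omega$. They transfer to other Polish spaces by Borel isomorphism.

**(F1)** [PR], [Ba, §3]. For every $\mathcal N$-set $G$ there is a Borel map $x\mapsto(U^x_m)_{m\in\omega}$ such that each $U^x_m$ is clopen, $\mu(U_m^x)\le2^{-m}$, and $G_x\subseteq\limsup_m U^x_m$.

**(F2)** [BJ, proof of Theorem 2.3]. For every $\mathcal M$-set $B$ there is a Borel map $x\mapsto(f_x,y_x)\in\omega^\omega\times2^\omega$, with $f_x$ strictly increasing, such that no $y\in B_x$ agrees with $y_x$ on infinitely many of the intervals $[f_x(l),f_x(l+1))$.

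**(F3)** [BJ, Theorem 5.4]. For positive $f\in\omega^\omega$, let $\Sigma_f$ be the set of sequences $S$ with $S(n)\subseteq f(n)$ and $|S(n)|<2^{-n}f(n)$. Suppose $X\in\mathcal H$. Then $X\in R^{\mathcal N}$ if and only if, for every $f$ and every Borel map $x\mapsto S^x\in\Sigma_f$, there is $g\in\prod_nf(n)$ with
$$\forall x\in X\ \forall^\infty n\quad g(n)\notin S^x(n).$$

## 2. The finite construction

Let $\Gamma$ be a finite abelian group, let $C\subseteq\Gamma$, and let $e$ be a finite set with $|e|\ge2$. An *$e$-tuple* is a family $\mathbf A=(A_i)_{i\in e}$ of nonempty subsets of $\Gamma$. Define classes $\mathcal R_j$ of $e$-tuples by recursion.

- $\mathbf A\in\mathcal R_0$ if $\bigcup_{i\in e}(A_i+C)=\Gamma$.
- $\mathbf A\in\mathcal R_{j+1}$ if there are probability measures $\nu_i$ on $A_i$ with the following property. Whenever $o\in e$, $B_o=A_o$, and $B_i\subseteq A_i$ satisfies $\nu_i(B_i)\ge\frac12$ for each $i\ne o$, we have $(B_i)_{i\in e}\in\mathcal R_j$.

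Taking $B_i=A_i$ shows that $\mathcal R_{j+1}\subseteq\mathcal R_j$.

**Proposition 1.** Let $n\in\omega$. Every sufficiently large finite abelian group $\Gamma$ has a subset $C$ with $|C|\le2^{-n}|\Gamma|$ such that the constant tuple $(\Gamma)_{i\in e}$ is in $\mathcal R_n$ whenever $2\le|e|\le n$.

A *pattern* is a partial function $\sigma$ from $\Gamma$ to $\{0,1\}$. Write $|\sigma|$ for the size of its domain, and put
$$[\sigma]=\{a\in\Gamma:\ \forall z\in\operatorname{dom}\sigma\ \ (z\in a+C\iff\sigma(z)=1)\}.$$

**Lemma 2.** Let $0<\theta\le\frac14$ and $M\ge1$. If $\Gamma$ is large enough, there is $C\subseteq\Gamma$ with $|C|\le3\theta|\Gamma|$ such that
$$|[\tau]|\ge\theta^{|\tau|-|\sigma|}\,|[\sigma]|\qquad\text{whenever }\sigma\subseteq\tau\text{ and }|\tau|\le M. \tag{1}$$

*Proof.* Let $N=|\Gamma|$. Put each element into $C$ independently with probability $2\theta$. If $\sigma$ has $u$ ones and $v$ zeros, with $u+v\le M$, then $|[\sigma]|/N$ has expectation
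$$w(\sigma)=(2\theta)^u(1-2\theta)^v\ge(2\theta)^M.$$

Changing the membership of one element changes $|[\sigma]|$ by at most $M$. Let $\eta=(2\theta)^M/3$. By the bounded differences inequality [Mc],
$$\Pr\Big(\big|\,|[\sigma]|/N-w(\sigma)\big|>\eta\Big)\le2\exp(-2\eta^2N/M^2).$$
There are at most $(2N+1)^M$ such patterns. So for large $N$, some $C$ satisfies
$$\tfrac23w(\sigma)\le|[\sigma]|/N\le\tfrac43w(\sigma)$$
for all of them.

Adding one point to a pattern multiplies $w$ by at least $2\theta$, and therefore multiplies $|[\sigma]|$ by at least $\theta$. This gives (1). The pattern $\sigma=\{(0,1)\}$ has $[\sigma]=-C$, so $|C|\le\frac83\theta N$. ∎

Fix such a set $C$. By (1), $[\sigma]\neq\emptyset$ whenever $|\sigma|\le M$. Put
$$d(A\mid\sigma)=|A\cap[\sigma]|\,/\,|[\sigma]|.$$
Say that $A$ is *$(b,\delta)$-regular at $\sigma$* if $|\sigma|+b\le M$ and $d(A\mid\tau)\ge\delta$ for all $\tau\supseteq\sigma$ with $|\tau|\le|\sigma|+b$.

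**Lemma 3.** Let $b\ge1$, $\delta>0$ and $D=b\lceil\delta^{-1}\theta^{-b}\rceil$. Suppose that $d(B\mid\sigma)\ge2\delta$ and $|\sigma|+D+b\le M$. Then $B$ is $(b,\delta)$-regular at some $\rho\supseteq\sigma$ with $|\rho|\le|\sigma|+D$.

*Proof.* Start with $\rho=\sigma$. Suppose that $|\rho|\le|\sigma|+D$, that $d:=d(B\mid\rho)\ge2\delta$, and that $B$ is not $(b,\delta)$-regular at $\rho$. Then some $\tau\supseteq\rho$ with $|\tau|\le|\rho|+b$ has $d(B\mid\tau)<\delta\le d-\delta$.

The sets $[\tau']$, for $\tau'\supseteq\rho$ with $\operatorname{dom}\tau'=\operatorname{dom}\tau$, partition $[\rho]$. By (1), the part $[\tau]$ has relative size $w\ge\theta^b$. Choose $\tau'$ maximizing $d':=d(B\mid\tau')$. Then $d'\ge d$, and
$$d\le w(d-\delta)+(1-w)d'\le d'-\delta\theta^b .$$

Replace $\rho$ by $\tau'$. This adds at most $b$ points and raises the density by at least $\delta\theta^b$. Densities are at most $1$, so the process stops after fewer than $\lceil\delta^{-1}\theta^{-b}\rceil$ steps. ∎

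*Proof of Proposition 1.* Put $\theta=2^{-n-2}$, and put $\delta_j=4^{j-n}$ for $j\le n$. Define
$$b_0=1,\qquad D_j=b_j\lceil\delta_j^{-1}\theta^{-b_j}\rceil,\qquad b_{j+1}=b_j+nD_j .$$
Take $C$ from Lemma 2 with $M=b_n$, and let $2\le|e|\le n$.

Call an $e$-tuple $\mathbf A$ *$j$-good* if there are patterns $\sigma_i$, for $i\in e$, such that:

- (a) $A_i$ is $(b_j,\delta_j)$-regular at $\sigma_i$ for each $i$;
- (b) for every $z\in\bigcup_i\operatorname{dom}\sigma_i$ there is $i$ with $\sigma_i(z)=1$.

The empty patterns show that the constant tuple is $n$-good. We prove by induction on $j\le n$ that every $j$-good tuple is in $\mathcal R_j$.

Let $\mathbf A$ be $0$-good and let $z\in\Gamma$. If $\sigma_i(z)=1$ for some $i$, pick $a\in A_i\cap[\sigma_i]$. Otherwise, by (b), $z$ lies in none of the domains. In that case take any $i$ and pick $a\in A_i\cap[\sigma_i\cup\{(z,1)\}]$. In both cases $a$ exists by (a), and $z\in a+C$. So $\mathbf A\in\mathcal R_0$.

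Now let $\mathbf A$ be $(j+1)$-good. Let $\nu_i$ be the uniform measure on $A_i\cap[\sigma_i]$, and let $o$ and $(B_i)_{i\in e}$ be as in the definition of $\mathcal R_{j+1}$. For $i\ne o$ we have
$$d(B_i\mid\sigma_i)\ge\delta_{j+1}/2=2\delta_j,\qquad|\sigma_i|+D_j+b_j\le|\sigma_i|+b_{j+1}\le M.$$
By Lemma 3, $B_i$ is $(b_j,\delta_j)$-regular at some $\rho_i\supseteq\sigma_i$ with at most $D_j$ new points. Put
$$Z=\bigcup_{i\ne o}\operatorname{dom}\rho_i\setminus\bigcup_{i\in e}\operatorname{dom}\sigma_i,\qquad\rho_o=\sigma_o\cup(Z\times\{1\}).$$
Since $|Z|+b_j\le b_{j+1}$, the set $B_o=A_o$ is $(b_j,\delta_j)$-regular at $\rho_o$. The patterns $\rho_i$ satisfy (b), because old points keep their witnesses and new points have the witness $o$. So $(B_i)_{i\in e}$ is $j$-good, and by induction it lies in $\mathcal R_j$. ∎

## 3. Conditions

For each $n$, fix a nontrivial group $\Gamma_n$ and a set $C_n\subseteq\Gamma_n$ as in Proposition 1. Let $P=\prod_n\Gamma_n$. Throughout this section, $e$ is a finite set with $|e|\ge2$.

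An *$e$-condition* is a sequence $p$ such that each $p(n)=(p_i(n))_{i\in e}$ is an $e$-tuple in $\Gamma_n$, and
$$\forall j\ \exists^\infty n\quad p(n)\in\mathcal R_j .$$
Here $\mathcal R_j$ is computed from $(\Gamma_n,C_n)$. By Proposition 1, the constant tuples form an $e$-condition.

Write $q\le p$ if $q_i(n)\subseteq p_i(n)$ for all $i$ and all but finitely many $n$. Put
$$[p]_i=\{x\in P:\ \forall^\infty n\ \ x(n)\in p_i(n)\}.$$
Thus $q\le p$ implies $[q]_i\subseteq[p]_i$.

**Lemma 4.**

1. Every sequence $p^0\ge p^1\ge\cdots$ of $e$-conditions has a lower bound.
2. For every $e$-condition $p$ and every $z\in P$, there are $i\in e$ and $x\in[p]_i$ with $z(n)\in x(n)+C_n$ for infinitely many $n$.

*Proof.* (1) Choose $l_0<l_1<\cdots$ such that $p^j(l_j)\in\mathcal R_j$, and $p^j_i(n)\subseteq p_i^k(n)$ for all $i\in e$, $k\le j$ and $n\ge l_j$. Put $q(n)=p^j(n)$ for $n\in[l_j,l_{j+1})$, and $q(n)=p^0(n)$ for $n<l_0$.

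(2) For infinitely many $n$ we have $p(n)\in\mathcal R_0$. Since $e$ is finite, a single $i$ satisfies $z(n)\in p_i(n)+C_n$ for infinitely many $n$. Choose $x(n)\in p_i(n)$ accordingly. ∎

**Lemma 5.** Let $p$ be an $e$-condition, and let $F:P\to\prod_mZ_m$ be Borel, where each $Z_m$ is countable and discrete. There are a condition $q\le p$ and integers
$$-1=n_{-1}<n_0<n_1<\cdots,\qquad m_0<m_1<\cdots$$
with the following properties, where $T_j=\prod_{n\le n_{j-1}}\Gamma_n$.

1. $q(n_j)\in\mathcal R_{j+1}$. For $n_{j-1}<n<n_j$, each $q_i(n)$ is a singleton $\{t_{j,i}(n)\}$.
2. $m_j\ge|e|\,|T_j|$ and $2^{1-m_j}|T_j|\le2^{-j}$.
3. There are maps $v_{j,i}:T_j\to\prod_{m\le m_j}Z_m$ such that, for every $i\in e$ and $x\in[q]_i$,
$$\forall^\infty j\qquad F(x)\restriction(m_j+1)=v_{j,i}\big(x\restriction(n_{j-1}+1)\big).$$

*Proof.* Fix $i\in e$. The set $[p]_i$ is the increasing union of the compact sets
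$$P_{i,l}=\{x\in P:\forall n\ge l\ \ x(n)\in p_i(n)\},$$
each of which is clopen in the next. Give $[p]_i$ the topology in which each $P_{i,l}$ is open and carries its usual topology. This topology is Polish, and $F$ is Borel for it. Hence the restriction of $F$ to some set $D_i=\bigcap_jO_{i,j}$ is continuous, where $O_{i,0}\supseteq O_{i,1}\supseteq\cdots$ are dense open subsets of $[p]_i$.

For $s\in\prod_{n<l}\Gamma_n$, let $N_i(s)=\{x\in P_{i,l}:s\subseteq x\}$. This set is nonempty and open. For $x\in N_i(s)$, the sets $N_i(x\restriction l')$ with $l'\ge l$ form a decreasing neighbourhood base at $x$.

Suppose that $n_{j-1}$ has been chosen. Choose $m_j$ satisfying (2) and larger than its predecessors. Call a finite sequence $s$ *$(i,j)$-decisive* if $N_i(s)\subseteq O_{i,j}$ and $F(x)\restriction(m_j+1)$ is constant for $x\in N_i(s)\cap D_i$.

Any $s$ can be made $(i,j)$-decisive by appending entries from the sets $p_i(n)$: follow a point of $N_i(s)\cap D_i$ far enough. It stays decisive when more such entries are appended. Treating the finitely many $s\in T_j$ one after another, we obtain a single string $t_{j,i}$, with entries from the sets $p_i(n)$, such that $s^\frown t_{j,i}$ is $(i,j)$-decisive for every $s\in T_j$. Let $v_{j,i}(s)$ be the corresponding constant value.

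Do this for each $i\in e$. Choose $n_j>n_{j-1}$ beyond the domains of all these strings, with $p(n_j)\in\mathcal R_{j+1}$. Prolong each $t_{j,i}$, using entries from the sets $p_i(n)$, so that its domain is $(n_{j-1},n_j)$. Put $q(n_j)=p(n_j)$, and put $q_i(n)=\{t_{j,i}(n)\}$ for $n_{j-1}<n<n_j$.

Let $x\in[q]_i$. For all large $j$,
$$x\in N_i\big((x\restriction(n_{j-1}+1))^\frown t_{j,i}\big)\subseteq O_{i,j}.$$
So $x\in D_i$, and (3) follows. ∎

**Lemma 6.** Let $p$ be an $e$-condition, $G$ an $\mathcal N$-set, and $o\in e$. For almost every $r\in2^\omega$ there is a condition $q^r\le p$ such that $r\notin G_x$ for all $x\in\bigcup_{i\ne o}[q^r]_i$.

*Proof.* Let $Z_m$ be the set of clopen subsets of $2^\omega$ of measure at most $2^{-m}$. Apply Lemma 5 to the map $F(x)=(U_m^x)_m$ given by (F1). For $a\in q_i(n_j)$, put
$$W_{j,i}(a)=\bigcup_{s\in T_j}\ \bigcup_{m_j\le m<m_{j+1}}v_{j+1,i}\big(s^\frown t_{j,i}{}^\frown a\big)(m).$$
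By Lemma 5(2),
$$\mu(W_{j,i}(a))\le|T_j|\,2^{1-m_j}\le2^{-j}.$$
By Lemma 5(1) and (3), every $x\in[q]_i$ satisfies
$$\forall^\infty j\qquad\bigcup_{m_j\le m<m_{j+1}}U^x_m\subseteq W_{j,i}(x(n_j)). \tag{2}$$

Let the measures $\nu_{j,i}$ witness that $q(n_j)\in\mathcal R_{j+1}$. Put
$$B^r_{j,i}=\{a\in q_i(n_j):r\notin W_{j,i}(a)\}.$$
Then $\int(1-\nu_{j,i}(B^r_{j,i}))\,d\mu(r)\le2^{-j}$. By Markov's inequality,
$$\mu\{r:\nu_{j,i}(B^r_{j,i})<\tfrac12\}\le2^{1-j}.$$
By the Borel–Cantelli lemma, for almost every $r$ there is $j_0$ such that $\nu_{j,i}(B_{j,i}^r)\ge\frac12$ for all $j\ge j_0$ and $i\in e$.

For such $r$, obtain $q^r$ from $q$ by replacing $q_i(n_j)$ with $B^r_{j,i}$ for all $j\ge j_0$ and $i\ne o$. Then $q^r(n_j)\in\mathcal R_j$ for every $j$, so $q^r$ is a condition. If $i\ne o$ and $x\in[q^r]_i$, then $r\notin W_{j,i}(x(n_j))$ for all large $j$. By (2), $r\notin G_x$. ∎

**Lemma 7.** Let $p$ be an $e$-condition and $B$ an $\mathcal M$-set. There is $q\le p$ such that $\bigcup_{i\in e}\bigcup_{x\in[q]_i}B_x$ is meager.

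*Proof.* A *block* is a function from a nonempty finite interval of $\omega$ to $2$. Let $Z_m$ be the set of sequences of $m$ blocks whose domains are consecutive intervals in $[m,\infty)$. With $f_x,y_x$ from (F2), apply Lemma 5 to
$$F(x)(m)=\big\langle y_x\restriction[f_x(l),f_x(l+1)):m\le l<2m\big\rangle .$$

Fix $j$. There are at most $|e||T_j|\le m_j$ sequences of the form $v_{j,i}(s)(m_j)$, and each has $m_j$ blocks. We select one block from each sequence as follows. At step $k$, among the sequences not yet used, take one whose $k$-th block ends earliest, and select that block. Each selected block lies to the right of the previous one. So their union $u_j$ is a finite partial function with domain in $[m_j,\infty)$.

The set of $y\in2^\omega$ extending infinitely many $u_j$ is comeager. Let $y$ be in this set and let $x\in[q]_i$. By Lemma 5(3), $y$ agrees with $y_x$ on infinitely many intervals $[f_x(l),f_x(l+1))$. Hence $y\notin B_x$. ∎

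## 4. Proof of Theorem A

If $K=2^\omega$, choose each $\Gamma_n$ to be a power of $\mathbb Z/2$. If $K=\mathbb R$, choose each $\Gamma_n$ to be a cyclic group $\mathbb Z/N_n$.

Let $\mathcal F$ be the family of minimal finite sets not in $\Delta$. It is countable, and its members have at least two elements. A set $I$ is outside $\Delta$ exactly when it contains a member of $\mathcal F$.

Using CH, enumerate with indices $\alpha<\omega_1$:

- all points $z_\alpha\in P$;
- all $\mathcal M$-sets $B^\alpha\subseteq P\times2^\omega$;
- all pairs $(G^\alpha,I_\alpha)$, where $G^\alpha\subseteq P\times2^\omega$ is an $\mathcal N$-set and $I_\alpha\in\Delta$.

For each $e\in\mathcal F$ we construct a decreasing sequence of $e$-conditions $p^{e,\alpha}$, together with points $x^{e,\alpha}$ and indices $i(e,\alpha)\in e$. Stage $\alpha$ has four steps.

1. For each $e\in\mathcal F$, use Lemmas 4(1) and 7 to find an $e$-condition $q^e$ below all $p^{e,\beta}$ with $\beta<\alpha$, such that $\bigcup_{i\in e}\bigcup_{x\in[q^e]_i}B^\alpha_x$ is meager.
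2. For each $e$, pick $o_e\in e\setminus I_\alpha$. This is possible because $I_\alpha\in\Delta$. Apply Lemma 6 to $q^e$, $G^\alpha$ and $o_e$.
3. Choose $r_\alpha$ in all of the resulting countably many conull sets, and outside $G^\alpha_x$ for the countably many points $x$ chosen at earlier stages. Let $p^{e,\alpha}\le q^e$ be the condition that Lemma 6 gives for $r_\alpha$.
4. By Lemma 4(2), choose $i(e,\alpha)\in e$ and $x^{e,\alpha}\in[p^{e,\alpha}]_{i(e,\alpha)}$ such that $z_\alpha(n)\in x^{e,\alpha}(n)+C_n$ for infinitely many $n$.

Put $Y_i=\{x^{e,\alpha}:i(e,\alpha)=i\}$ and $Y_I=\bigcup_{i\in I}Y_i$. Since the conditions decrease,
$$x^{e,\beta}\in[p^{e,\alpha}]_{i(e,\beta)}\qquad\text{for all }\beta\ge\alpha. \tag{3}$$

*Every $Y_I$ is in $SR^{\mathcal M}$.* By step 1 and (3), the sections of $B^\alpha$ at points chosen at stages $\ge\alpha$ have meager union. Only countably many points were chosen earlier.

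*If $I\in\Delta$, then $Y_I\in R^{\mathcal N}$.* Given an $\mathcal N$-set $G$, take $\alpha$ with $(G^\alpha,I_\alpha)=(G,I)$. Let $x=x^{e,\beta}$ with $i(e,\beta)\in I$. If $\beta<\alpha$, then $r_\alpha\notin G_x$ by step 3. If $\beta\ge\alpha$, then $i(e,\beta)$ differs from the index $o_e$ chosen at stage $\alpha$. So $r_\alpha\notin G_x$ by (3) and Lemma 6.

*If $I\notin\Delta$*, take $e\in\mathcal F$ with $e\subseteq I$. Step 4 gives
$$\forall z\in P\ \exists x\in Y_I\ \exists^\infty n\quad z(n)-x(n)\in C_n. \tag{4}$$

If $K=2^\omega$, identify $P$ with $K$ by concatenation. Put $X_i=Y_i$ and
$$E=\{u\in P:\exists^\infty n\ u(n)\in C_n\}.$$
This set is null because $|C_n|\le2^{-n}|\Gamma_n|$. Statement (4) says that $X_I+E=K$.

If $K=\mathbb R$, represent $\Gamma_n$ by $\{0,\dots,N_n-1\}$ and let $Q_n=\prod_{k<n}N_k$. The map $\pi(x)=\sum_nx(n)/Q_{n+1}$ is continuous from $P$ onto $[0,1]$. Put $X_i=\pi[Y_i]$. Assertions 1 and 2 of the theorem pass to these images. Define
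$$E_n=\{t\in\mathbb R:\ Q_nt\in\mathbb Z+N_n^{-1}(C_n+[-1,1])\},\qquad E=\limsup_nE_n .$$
Each $E_n$ is $1$-periodic and has measure at most $2^{1-n}$ in $[0,1]$. So $E$ is null and $1$-periodic.

For each $x$ and $n$ there is $\xi\in[0,1]$ with $Q_n\pi(x)\equiv(x(n)+\xi)/N_n\pmod1$. Hence $z(n)-x(n)\in C_n$ implies $\pi(z)-\pi(x)\in E_n$. By (4), $[0,1]\subseteq X_I+E$ for $I\notin\Delta$. Periodicity gives $X_I+E=\mathbb R$. ∎

## 5. Proof of Theorem B

Let $X\in R^{\mathcal N}$, let $\phi$ be a Borel map into $\mathbb S$, and let $E\subseteq\mathbb S$ be Borel and null. The Borel set $\{(x,h):h\in\phi(x)E\}$ has null sections. There is a measure-preserving Borel isomorphism between $\mathbb S$ and $2^\omega$, so $\phi[X]\cdot E\ne\mathbb S$.

For the converse we verify the condition in (F3). Let $x\mapsto S^x\in\Sigma_f$ be Borel. Choose positive integers $k_0<k_1<\cdots$ with $f(n)\mid k_n$, and put $c_n=\lfloor2^{-n}k_n\rfloor$. The set
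$$\widetilde S^x(n)=\{a<k_n:\ (a\bmod f(n))\in S^x(n)\}$$
has at most $c_n$ elements. Let $\phi(x)(k_n)$ be the lexicographically first permutation of $\{0,\dots,k_n-1\}$ that maps $\{a:a<c_n\}$ onto a superset of $\widetilde S^x(n)$. Let the other coordinates of $\phi(x)$ be identities. Then $\phi$ is Borel, and
$$E=\{h\in\mathbb S:\exists^\infty n\ \ h(k_n)(0)<c_n\}$$
is null.

Take $h\notin\phi[X]\cdot E$. For $x\in X$ we have $\phi(x)^{-1}h\notin E$, so $h(k_n)(0)\notin\widetilde S^x(n)$ for all large $n$. Thus $g(n)=h(k_n)(0)\bmod f(n)$ is as required. ∎

## 6. Proof of Theorem C

Say that $X$ has *property (L)* if, for every positive $b\in\omega^\omega$ and every Borel map $F$ into $\prod_nb(n)$, there are sets $S(n)\subseteq b(n)$ with $|S(n)|\le n$ such that
$$\forall x\in X\ \forall^\infty n\quad F(x)(n)\in S(n).$$

**Lemma 8.** If $X$ has (L), then its Borel images in $2^\omega$ and in $\mathbb S$ are null-additive, and $X$ satisfies the combinatorial condition in (F3).

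*Proof.* Let $\phi$ be a Borel map into either group, and let $E$ be null. Cover $E$ by $\limsup_nU_n$, where $U_n$ is clopen of measure at most $2^{-n}$. Each $U_n$ has finitely many left translates, so (L) applies to $x\mapsto(\phi(x)U_n)_n$. This gives sets $V_n$ of measure at most $n2^{-n}$ with $\phi[X]\cdot E\subseteq\limsup_nV_n$. The latter set is null.

For the second claim, apply (L) to $x\mapsto S^x$. Since $n2^{-n}<1$, the at most $n$ selected subsets of $f(n)$ do not cover $f(n)$. Choose $g(n)$ outside their union. ∎

### Proof of part 1

The construction adapts the usual proof that Mathias forcing has the Laver property. Using CH, enumerate $2^\omega$ as $(r_\alpha)_{\alpha<\omega_1}$. Enumerate as $(b_\alpha,F_\alpha)_{\alpha<\omega_1}$ all pairs in which $F_\alpha:[\omega]^\omega\to\prod_nb_\alpha(n)$ is Borel. List the finite subsets of $\omega$ as $(t_l)_{l\in\omega}$, and put $k_j=(j+1)(2^j+1)$.

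We build a $\subseteq^*$-decreasing sequence of infinite sets $x_\alpha$. At stage $\alpha$, take an infinite set $A$ that is almost contained in all earlier $x_\beta$ and on which $r_\alpha$ is constant.

By the Galvin–Prikry theorem [GP], a Borel map from $[A']^\omega$ to a finite set is constant on $[A'']^\omega$ for some infinite $A''\subseteq A'$. So we can choose infinite sets $A\supseteq A_0\supseteq A_1\supseteq\cdots$, with strictly increasing minima $a_j$, such that for every $l\le j$ and $s\subseteq\{a_0,\dots,a_{j-1}\}$ the value
$$F_\alpha(t_l\cup s\cup y)\restriction k_{j+1}$$
does not depend on $y\in[A_j]^\omega$. Put $x_\alpha=\{a_j:j\in\omega\}$, and let $X=\{x_\alpha:\alpha<\omega_1\}$.

To verify (L), fix $\alpha$ and list the countable set $\{x_\beta:\beta<\alpha\}$. Let $V_j$ consist of the at most $(j+1)2^j$ values displayed above, together with $F_\alpha(x)\restriction k_{j+1}$ for the first $j+1$ listed points $x$. Then $|V_j|\le k_j$.

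If $\beta\ge\alpha$, then for all large $j$ the set $x_\beta$ has the form $t_l\cup s\cup y$ above, with $t_l=x_\beta\setminus x_\alpha$. So every $x\in X$ satisfies $F_\alpha(x)\restriction k_{j+1}\in V_j$ for all large $j$. The sets $S(n)=\{v(n):v\in V_j\}$, for $k_j\le n<k_{j+1}$, therefore witness (L) for $F_\alpha$.

Finally, $\{(x,r):r\text{ is constant on }x\}$ is an $\mathcal N$-set whose sections over $X$ cover $2^\omega$. So $X\notin R^{\mathcal N}$, and Lemma 8 completes the proof. ∎

### Proof of part 2

We iterate bounded localization forcing with finite support and preserve a Luzin-type property, following the scheme of [JS]. The limit argument in Lemma 10 is modelled on Miller's compactness argument [Mi]. The new ingredient is the use of Ramsey's theorem.

Call $A\subseteq[\omega]^m$ *rich* if there are arbitrarily large finite sets $B$ with $[B]^m\subseteq A$. By the finite Ramsey theorem, when a rich family is split into finitely many pieces, one of the pieces is rich.

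Let $Y=\prod_{m\ge1}[\omega]^m$, with discrete factors. For $Z\subseteq Y$, put $Z(m)=\{y(m):y\in Z\}$. Call $Z$ *rich* if some $Z(m)$ is rich. Richness is absolute and passes to supersets. Call an uncountable set $X\subseteq Y$ *strongly rich* if all its uncountable subsets are rich.

Every Luzin set in $Y$ is strongly rich. Indeed, an uncountable subset $Z$ of it is dense in some basic open set, so $Z(m)=[\omega]^m$ for some $m$.

**Lemma 9.** If $X$ is strongly rich, then $\mathsf{cov}(\mathcal N)\le|X|$.

*Proof.* For $y\in Y$, the set
$$G_y=\{r\in2^\omega:\exists^\infty m\ \ r\text{ is constant on }y(m)\}$$
is null, because $\sum_m2^{1-m}<\infty$.

Suppose that $r\notin\bigcup_{y\in X}G_y$. Then there are $l$ and an uncountable $Z\subseteq X$ such that the members of $Z$ agree below $l$, and $r$ is nonconstant on $y(m)$ for all $y\in Z$ and $m\ge l$. For $m<l$, the family $Z(m)$ is a singleton, so it is not rich. For $m\ge l$ it is not rich either, since every set of size $2m$ contains an $m$-element set on which $r$ is constant. This contradicts strong richness. ∎

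For positive $b\in\omega^\omega$, let $\mathbb L_b$ consist of all sequences $\varphi$ with $\varphi(n)\subseteq b(n)$ and $|\varphi(n)|\le n$ whose *width* $\sup_n|\varphi(n)|$ is finite. Order it by $\psi\le\varphi$ if $\psi(n)\supseteq\varphi(n)$ for all $n$.

Two conditions of width at most $w$ that agree below $2w$ are compatible, so $\mathbb L_b$ is $\sigma$-linked. The coordinatewise union $S$ of the generic filter satisfies $|S(n)|\le n$. By density, every ground-model $f\in\prod_nb(n)$ has $f(n)\in S(n)$ for all large $n$.

**Lemma 10.** Forcing with $\mathbb L_b$ preserves strong richness.

*Proof.* Let $X$ be strongly rich. Suppose that $p$ forces $\dot Z\subseteq X$ to be uncountable and not rich. Then there are $w$, an uncountable set $Z'\subseteq X$, and conditions $\varphi_y\le p$ of width at most $w$, for $y\in Z'$, such that $\varphi_y\Vdash y\in\dot Z$.

Fix $m$ such that $A=Z'(m)$ is rich. For each $a\in A$, choose $y\in Z'$ with $y(m)=a$ and put $\psi_a=\varphi_y$. Thus $\psi_a\Vdash a\in\dot Z(m)$.

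For each $n$ there are only finitely many possible values of $\psi_a(n)$. By the partition property of rich families, we can define $\psi(0),\psi(1),\dots$ recursively so that
$$A_l=\{a\in A:\psi_a\restriction l=\psi\restriction l\}$$
is rich for every $l$. Each $\psi(n)$ equals some $\psi_a(n)$, so $\psi$ is a condition and $\psi\le p$.

Choose $q\le\psi$ and $t\ge m$ such that $q$ forces $[B]^m\not\subseteq\dot Z(m)$ for every $B$ of size $t$. Let $w'$ be the width of $q$, and put $l=w'+w\binom tm$. Choose $B$ of size $t$ with $[B]^m\subseteq A_l$, and define
$$q'(n)=q(n)\cup\bigcup_{a\in[B]^m}\psi_a(n).$$
For $n<l$ we have $q'(n)=q(n)$. For $n\ge l$ we have $|q'(n)|\le l\le n$. So $q'$ is a condition below $q$, and it forces $[B]^m\subseteq\dot Z(m)$. This is a contradiction. ∎

**Lemma 11.** Finite support iterations of posets of the form $\mathbb L_b$ preserve strong richness.

*Proof.* Such iterations are ccc. We use induction on the length $\delta$, and Lemma 10 handles successor steps. Let $\delta$ be a limit, let $G_\delta$ be generic, and let $Z\in V[G_\delta]$ be an uncountable subset of a strongly rich set $X\in V$.

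Suppose first that $\delta=\sup_k\alpha_k$ with $\alpha_k<\delta$ for $k\in\omega$. Fix a name $\dot Z$ for $Z$. Then $Z$ is the union of the sets
$$Z_k=\{y\in X:\exists p\in G_{\alpha_k}\ \ p\Vdash_\delta y\in\dot Z\}\in V[G_{\alpha_k}].$$
Some $Z_k$ is uncountable, and hence rich by induction. So $Z$ is rich.

Suppose now that $\delta$ has uncountable cofinality. The sequence $(Z(m))_m$ is coded by a real, so it lies in $V[G_\alpha]$ for some $\alpha<\delta$. The set $Z'=X\cap\prod_mZ(m)$ belongs to $V[G_\alpha]$ and contains $Z$. By induction it is rich. Since $Z'(m)=Z(m)$ for all $m$, the set $Z$ is rich. ∎

To finish the proof, first add $\aleph_1$ Cohen reals in $Y$. They form a Luzin set $X$. Then force with a finite support iteration of posets $\mathbb L_b$ of length $\lambda$. Since $\lambda$ is regular and $\lambda^{\aleph_0}=\lambda$, the usual bookkeeping ensures that every positive $b$ of the final model is used cofinally often. Counting names gives $\mathfrak c\le\lambda$.

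By Lemmas 9 and 11, $\mathsf{cov}(\mathcal N)=\aleph_1$ in the final model. Any fewer than $\lambda$ elements of $\prod_nb(n)$ lie in a common intermediate model, so a later $\mathbb L_b$-generic captures them all. Hence every set of size less than $\lambda$ has (L). By Lemma 8,
$$\lambda\le\mathsf{non}(\mathcal N^\star)\le\mathsf{non}(\mathcal{SM})\le\mathfrak c\le\lambda .\qquad∎$$

## References

- [Ba] T. Bartoszyński, *Invariants of measure and category*, in Handbook of Set Theory, Springer, 2010; arXiv:math/9910015.
- [BJ] T. Bartoszyński and H. Judah, *Borel images of sets of reals*, Real Anal. Exchange 20 (1994/95), 536–558. Numbering follows arXiv:math/9905120.
- [BS] T. Bartoszyński and S. Shelah, *Strongly meager sets do not form an ideal*, J. Math. Log. 1 (2001), 1–34.
- [Ca] T. J. Carlson, *Strong measure zero and strongly meager sets*, Proc. Amer. Math. Soc. 118 (1993), 577–586.
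- [CMR] M. A. Cardona, D. A. Mejía and I. E. Rivera-Madrid, *Uniformity numbers of the null-additive and meager-additive ideals*, arXiv:2401.15364.
- [GP] F. Galvin and K. Prikry, *Borel sets and Ramsey's theorem*, J. Symbolic Logic 38 (1973), 193–198.
- [JS] H. Judah and S. Shelah, *The Kunen–Miller chart*, J. Symbolic Logic 55 (1990), 909–927.
- [Mc] C. McDiarmid, *On the method of bounded differences*, in Surveys in Combinatorics 1989, Cambridge Univ. Press, 148–188.
- [Mi] A. W. Miller, *Some properties of measure and category*, Trans. Amer. Math. Soc. 266 (1981), 93–114.
- [P1] J. Pawlikowski, *Powers of transitive bases of measure and category*, Proc. Amer. Math. Soc. 93 (1985), 719–729.
- [P2] J. Pawlikowski, *Strongly meager sets and subsets of the plane*, Fund. Math. 156 (1998), 279–287.
- [PR] J. Pawlikowski and I. Recław, *Parametrized Cichoń's diagram and small sets*, Fund. Math. 147 (1995), 135–155.
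- [Sh] S. Shelah, *Covering of the null ideal may have countable cofinality*, Fund. Math. 166 (2000), 109–136.
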